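\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CI}{\mathcal I}
\newcommand{\IC}{\mathbb C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\wt}{\widetilde}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}

\title{Quiver Tails for $\CN=1$ Punctures from Nilpotent Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct quiver tails for genuinely $\CN=1$ punctures in class $\CS$ theories of type $A_{N-1}$. A puncture is labelled by a bigraded pair $(X,Y)$ of commuting nilpotent matrices, and is made from a maximal puncture by a mass $Y$ and a vev $X$. Each ordering of the minimal punctures defines a lattice path, and we find the complete massless spectrum of the corresponding Lagrangian. The Fan of Agarwal, Bah, Maruyoshi and Song is the case $Y=0$. Moving the path across a box is a Seiberg duality, superpotential included. When the pair comes from a Young diagram, the singlets and anomalies are given by arm and leg lengths, and the anomalies violate a relation obeyed by theories with only $\CN=2$ punctures. For any sum of Young diagrams we prove that the superconformal index is finite and independent of the path.
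\end{abstract}

\section{Introduction}

Many four-dimensional superconformal field theories arise from the six-dimensional $(2,0)$ theory on a punctured Riemann surface. The $\CN=2$ theories of class $\CS$ \cite{Gaiotto} belong to a larger $\CN=1$ family, in which M5-branes wrap a curve inside a sum of two line bundles of degrees $p$ and $q$ \cite{BBBW}. The punctures that are well understood in field theory preserve $\CN=2$ supersymmetry locally. In type $A_{N-1}$ they carry two labels \cite{GMTY,Xie,BB}:
\begin{itemize}
\item A nilpotent $N\times N$ matrix, or equivalently a partition of $N$.
\item A color $\pm$, which selects one of the two line bundles.
\end{itemize}

A puncture acquires a Lagrangian meaning through its quiver tail. This is the gauge theory of a sphere with the given puncture, one maximal puncture and sufficiently many minimal ones. Agarwal, Bah, Maruyoshi and Song \cite{ABMS} determined the tails of the colored $\CN=2$ punctures. They found a new building block, the Fan, showed that Seiberg duality turns one Fan into another, and computed its anomalies and index. They left open the genuinely $\CN=1$ punctures, which involve both line bundles at the same point, and expected a variation of the Fan to describe them.

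Xie \cite{Xie} proposed to label such punctures by commuting pairs of nilpotent matrices, of the kind studied by Ginzburg \cite{Ginzburg}, and examined a subclass obtained by rotating branes. The associated boundary conditions were analyzed in \cite{HOY,HJRV}. Anomalies of punctures with a local $\CN=1$ twist were given in \cite{BN}, and central charges of genuinely $\CN=1$ punctures have been computed holographically in \cite{CLS}. Later field theory constructions such as \cite{AIS,MS,LRSW} use one nilpotent element at each puncture. To our knowledge, no quiver tail has been given for a general pair.

In this paper we construct these tails for pairs $(X,Y)$ that preserve the $U(1)_+\times U(1)_-$ symmetry rotating the two line bundles. We use $Y$ as a nilpotent mass, as in \cite{HTVW}, and $X$ as a nilpotent vev at the same maximal puncture. The colors of the minimal punctures define a path $\gamma$ in $\mathbb Z_{\ge0}^2$, and we obtain a Lagrangian $\CT_\gamma$ with the following properties.
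\begin{enumerate}
\item The gauge group at the point $(a,b)$ of $\gamma$ is $SU(\dim\ker X^aY^b)$. All massless fields and their charges are given in table \ref{tab:matter}. For $Y=0$ this derives every Fan directly by Higgsing.
\item Two paths with the same endpoint give Lagrangians related by a sequence of Seiberg dualities.
\item The 't Hooft anomalies are a bulk term plus the puncture term \eqref{eq:punct}. For a Young diagram with more than one row and column, they differ from those of any curve with only $\CN=2$ punctures.
\item For any direct sum of Young diagrams, the superconformal index is finite and depends only on the endpoint of $\gamma$.
\end{enumerate}
These are statements about Lagrangians and their indices. To conclude that the tails agree in the infrared we assume Seiberg duality \cite{Seiberg}. We do not settle which tails develop accidental symmetries. Our identification with six-dimensional defects rests on the matching of labels and symmetries, and is not derived from six dimensions.

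The paper is arranged as follows. In section \ref{sec:quiver} we set up the linear quiver and its Higgsing by a pair. In section \ref{sec:tail} we describe the tail and then derive it. Section \ref{sec:duality} treats the dualities, section \ref{sec:anomaly} the anomalies and section \ref{sec:index} the index. Appendix \ref{app:W} works out a superpotential, and appendix \ref{app:cont} proves a continuation property of index integrals.

\section{$\CN=1$ linear quivers and nilpotent pairs}\label{sec:quiver}

\subsection{Linear quiver theory}

We start from the linear quivers of \cite{BB,ABMS}. There are nodes $k=0,\dots,\ell$, each with a copy $E_k$ of $\IC^N$, and $SU(N)_k$ is gauged for $0<k<\ell$. The $k$-th hypermultiplet consists of $Q_k:E_{k-1}\to E_k$ and $\wt Q_k:E_k\to E_{k-1}$. It has a color $\s_k=\pm$ and represents a minimal puncture. There are $p$ plus signs and $q$ minus signs among $\s_1,\dots,\s_\ell$. The two maximal punctures have color $+$, which we record as $\s_0=\s_{\ell+1}=+$.

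A field with $U(1)_+\times U(1)_-$ charges $(J_+,J_-)$ is said to have weight $t_+^{J_+/2}t_-^{J_-/2}$. The quarks $Q_k,\wt Q_k$ have weight $t_{\s_k}^{1/2}$, and adjoints $\Phi^\pm_k$ have weight $t_\pm$. The superpotential, of weight $t_+t_-$, is
\begin{equation}\label{eq:W}
W=\sum_{k=1}^{\ell}\s_k\Tr\big(\Phi_k^{-\s_k}Q_k\wt Q_k-\Phi_{k-1}^{-\s_k}\wt Q_kQ_k\big)+\sum_{k=0}^{\ell}\frac{\s_{k+1}-\s_k}{2}\Tr\Phi_k^+\Phi_k^- .
\end{equation}
Only the adjoints that appear here are fields, and $\Phi^-_0,\Phi^-_\ell$ are background masses. A gauge node with $\s_k=\s_{k+1}$ is an $\CN=2$ node. At a gauge node with $\s_k\ne\s_{k+1}$ both adjoints are massive and leave the usual quartic coupling.\footnote{We keep the traces of the adjoints. The traceless convention of \cite{ABMS} is reached by coupling a singlet to each trace. Up to massive pairs, this adds $p-q-1$ singlets of weight $t_+$ in every frame, where a negative number means singlets of weight $t_-$.}

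Writing $\s=\s_k$, the F-term equations are
\begin{equation}\label{eq:F}
\Phi^{\s}_{k-1}=\wt Q_kQ_k,\qquad \Phi^{\s}_k=Q_k\wt Q_k,\qquad
\Phi^{-\s}_kQ_k=Q_k\Phi^{-\s}_{k-1},\qquad \wt Q_k\Phi^{-\s}_k=\Phi^{-\s}_{k-1}\wt Q_k .
\end{equation}
When one of the $\Phi$'s is not a field, the first two equations define it. In particular $\Phi_0^+$ is always the moment map of the puncture at node $0$.

Let $a_k$ and $b_k$ count the plus and minus signs among $\s_1,\dots,\s_k$. The points $(a_k,b_k)$ form a lattice path $\gamma$ from $(0,0)$ to $(p,q)$. By \eqref{eq:F} the quarks intertwine both adjoints, the adjoints commute, and
\begin{equation}\label{eq:long}
\wt Q_1\cdots\wt Q_k\,Q_k\cdots Q_1=(\Phi_0^+)^{a_k}(\Phi_0^-)^{b_k}.
\end{equation}

\subsection{Higgsing by a nilpotent pair}

Let $V=E_0=\bigoplus V^{i,j}$ be bigraded, and let $X$ and $Y$ be commuting matrices of degrees $(1,0)$ and $(0,1)$. We turn on the mass $\Phi_0^-=Y$, keep $\Phi_\ell^-=0$, and look for a vacuum with $\Phi_0^+=X$. Define
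\begin{equation}
V_k=X^{a_k}Y^{b_k}V,\qquad N_k=N-\dim V_k=\dim\ker X^{a_k}Y^{b_k}.
\end{equation}
We assume that there are enough minimal punctures for $V_\ell=0$. Then $SU(N)_\ell$ stays unbroken, and the tail can be glued to any other curve. We also assume that $\ker X$ and $\ker Y$ have dimension at least two, so that no gauge node is broken completely. This excludes only a single Jordan block paired with zero, and it is needed only when Seiberg duality is used as a dynamical statement.

\paragraph{The vacuum}
Write $E_k=V_k\oplus\IC^{N_k}$. Let all fields vanish on $\IC^{N_k}$, and on the spaces $V_k$ set
\begin{equation}\label{eq:vac}
\Phi_k^+=X,\qquad \Phi_k^-=Y,\qquad \wt Q_k=\text{inclusion},\qquad
Q_k=\begin{cases}X&\s_k=+,\\ Y&\s_k=-.\end{cases}
\end{equation}
This solves \eqref{eq:F}. Every vector of $V_k$ is reached from $E_0$ by the $Q$'s and is detected in $E_0$ by the $\wt Q$'s. The configuration is therefore a semisimple representation of the framed quiver. Its complexified gauge orbit is closed \cite{LBP} and so contains a solution of the D-terms \cite{LT}. The unbroken gauge group is $\prod_{0<k<\ell}SU(N_k)$. For $Y=0$ this is the familiar propagation of a nilpotent vev \cite{Tachikawa,ABMS}, which stops at the first minus sign. For $Y\neq0$ it can pass through both colors.

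\paragraph{Symmetries}
Give a vector in $V^{i,j}$ the fugacity $y=t_+^it_-^j$. If $V$ is a direct sum, multiply this by a flavor fugacity $u_\alpha$ for each summand. The same vector, seen in $E_k$, is given the fugacity $yg_k$, where
\begin{equation}
g_k=t_+^{-a_k/2}t_-^{-b_k/2}.
\end{equation}
The basis vectors of $\IC^{N_k}$ have fugacities $z_{k,i}$, and the products $\beta_k=\prod_iz_{k,i}$ account for the baryonic symmetries.

If a matrix element of a field takes a vector of fugacity $y$ to one of fugacity $y'$, we multiply its weight by $y/y'$. All nonzero entries of \eqref{eq:vac} then have weight one. We have shifted $U(1)_\pm$ only by gauge, flavor and baryonic generators, so both are unbroken and free of gauge anomalies.

\paragraph{The Goldstone multiplets}
Let $\fz(Y)$ and $\fz(X,Y)$ be the centralizers in $\End V$. The complex group generated by $\fz(Y)$ preserves $W$, and moves the vacuum in the directions $\delta\Phi_0^+\in[\fz(Y),X]$. In suitable coordinates these neutral fields drop out of $W$. We discard them, as is done for $Y=0$ in \cite{GMTY,ABMS}. The remaining fluctuations of the moment map lie in
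\begin{equation}
L=\fz(Y)/[\fz(Y),X],\qquad \dim L=\dim\fz(X,Y).
\end{equation}

We define the tail $\CT_\gamma$ as the theory of the other massless fields. Its superpotential is \eqref{eq:W} with the massive fields replaced by the solution of their F-terms. By the implicit function theorem this solution is a convergent power series.

\section{Quiver tails and generalized Fans}\label{sec:tail}

We state the matter content in section \ref{subsec:descr}, specialize it in section \ref{subsec:ex}, and derive it in section \ref{subsec:deriv}.

\subsection{Description of the tail}\label{subsec:descr}

Fix a node $1\le k\le\ell$ and put $U=V_{k-1}$. Let $A$ be $X$ or $Y$ according as $\s_k$ is $+$ or $-$, and define $B$ in the same way from $\s_{k+1}$. A bar exchanges $X$ and $Y$. The flavors at this node are controlled by the spaces
\begin{equation}\label{eq:G}
G(A,B)=\frac{U\cap\ker B}{AU\cap\ker B},
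\end{equation}
on which $X$ and $Y$ act.

For $\xi\in\fz(Y)$, let $\delta_\xi(X^aY^b)$ be the first-order variation of $X^aY^b$ under $X\to X+\xi$. The singlets are controlled by
\begin{equation}\label{eq:S}
S_\gamma=\big\{\xi\in L\ :\ \delta_\xi(X^aY^b)\big(\ker X^aY^b\big)\subset\im X^aY^b\ \text{ for all }(a,b)\in\gamma\big\}.
\end{equation}
These are the deformations that preserve the ranks along the path.

The massless chiral multiplets of $\CT_\gamma$ are exactly those of table \ref{tab:matter}. The first three rows form a linear quiver with ranks $N_k$. The last three generalize the Fan.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Field & Representation & Multiplicity & Weight\\
\hline\hline
$q_k,\wt q_k$ & bifundamental & one pair for $k\ge2$ & $t_{\s_k}^{1/2}(z_{k-1}/z_k)^{\pm1}$\\
$\phi_k$ & adjoint of $U(N_k)$ & one if $\s_k=\s_{k+1}$, $k<\ell$ & $t_{-\s_k}z_{k,i}/z_{k,j}$\\
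$\Phi^+_\ell$ & adjoint of $U(N)$ & one if $\s_\ell=-$ & $t_+z_{\ell,i}/z_{\ell,j}$\\
\hline
$Z_k$ & fundamental of $SU(N_k)$ & $\coker\big(\bar A\text{ on }G(B,A)\big)$ & $t_{\s_k}\,y\,g_k/z_k$\\
$\wt Z_k$ & antifundamental & $\ker\big(\bar B\text{ on }G(A,B)\big)$ & $z_k/(y\,g_k)$\\
$S$ & singlet & $S_\gamma$ & $t_+\,y/y'$\\
\hline
\end{tabular}
\caption{Matter content of $\CT_\gamma$. There is one $Z_k$ or $\wt Z_k$ for each homogeneous basis vector of the indicated space, and $y$ is its fugacity. A singlet $\xi\in S_\gamma$ maps vectors of fugacity $y$ to vectors of fugacity $y'$.}
\label{tab:matter}
\end{table}

At a corner of $\gamma$ we have $B=\bar A$. The operators in the table then act as zero, and the multiplicity spaces are $G(\bar A,A)$ and $G(A,\bar A)$. At a straight node, $G(A,A)$ is the flavor space of an $\CN=2$ tail, and $\bar A$ acts on it as a nilpotent mass.

\subsection{Young diagrams and the Fan}\label{subsec:ex}

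\paragraph{Young diagrams}
Let $V$ have one basis vector for each box $(i,j)$ of a Young diagram $\lambda$, with $i,j\ge0$. The matrix $X$ moves a box one step to the right and $Y$ moves it one step up, giving zero outside $\lambda$. This is a principal nilpotent pair \cite{Ginzburg}. We draw the box $(i,j)$ as the square $[i,i+1]\times[j,j+1]$, and continue $\gamma$ horizontally past its endpoint. For $s\in\lambda$, let $\arm s$ and $\leg s$ count the boxes to its right and above it, and put
\begin{equation}
w_s=t_+^{\arm s+1}\,t_-^{-\leg s}.
\end{equation}

The space $V_k$ is spanned by the boxes with $i\ge a_k$ and $j\ge b_k$. Since $\ker X$ is spanned by the ends of the rows and $\ker Y$ by the tops of the columns, each node has at most one flavor. Its meson $\wt Z_kZ_k$ has the following weight.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|}
\hline
$(\s_k,\s_{k+1})$ & The flavor is present if & Meson\\
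\hline\hline
$(+,-)$ & $s=(a_{k-1},b_{k-1})$ lies in $\lambda$ & $w_s$\\
$(-,+)$ & $s=(a_{k-1},b_{k-1})$ lies in $\lambda$ & $t_+t_-/w_s$\\
$(+,+)$ & $m>0$ rows $j\ge b_k$ have length $a_k$ & $t_+t_-^{1-m}$\\
$(-,-)$ & $m>0$ columns $i\ge a_k$ have height $b_k$ & $t_-t_+^{1-m}$\\
\hline
\end{tabular}
\end{center}
There is one singlet for each box below the path. Writing the same symbol for a space of singlets and the sum of its weights,
\begin{equation}\label{eq:hook}
S_\gamma=\sum_{s\in\lambda\ \text{below}\ \gamma}w_s .
\end{equation}
We prove this in section \ref{subsec:singlets}. Table \ref{tab:ex} gives an example.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\gamma$ & Gauge group & $\wt Z_1Z_1$ & $\wt Z_2Z_2$ & $\wt Z_3Z_3$ & Singlets\\
\hline\hline
$(+,+,-)$ & $SU(2)\times SU(4)$ & none & $t_+^2/t_-$ & $t_-$ & $t_+$\\
$(+,-,+)$ & $SU(2)\times SU(4)$ & $t_+^3/t_-$ & $t_-^2/t_+$ & $t_+$ & $t_+,\ t_+^2/t_-$\\
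$(-,+,+)$ & $SU(3)\times SU(4)$ & $t_-^2/t_+^2$ & none & $t_+$ & $t_+,\ t_+^2/t_-,\ t_+^3/t_-$\\
\hline
\end{tabular}
\caption{The three tails for $N=5$, $\lambda=(3,2)$ and $(p,q)=(2,1)$. Node $3$ is the flavor group $SU(5)$.}
\label{tab:ex}
\end{table}

\paragraph{The Fan}
Now let $Y=0$, and let $\gamma$ begin with $k$ plus signs followed by a minus sign. The first $k$ nodes have the ranks of the $\CN=2$ tail, and $N_{k+1}=N$. A Jordan block of $X$ of size $k+i$, with $i\ge1$, gives a flavor of $SU(N_k)$ with meson $t_+^{i+1}$ and a flavor of $SU(N)$ with meson $t_-t_+^{1-i}$.

Choose the flavor fugacities so that the grading of each block is symmetric about its center. By \eqref{eq:net} below, two blocks of sizes $k+i$ and $k+j$ then give singlets with $(J_+,J_-)=(i+j-2m,0)$ for $0\le m<\min(i,j)$. These three sets of fields are the $Y_i$, $Z_i$ and $M_{ij}^{(m)}$ of the Fan labelled by $(N,N_k)$ in \cite{ABMS}.

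\subsection{Derivation from Higgsing}\label{subsec:deriv}

The massless chiral multiplets are the solutions of the linearized equations \eqref{eq:F}, modulo complexified gauge transformations. The vacuum is invariant under $\prod U(N_k)$, so the problem splits into blocks.

Consider first the fluctuations that map one $\IC^{N_k}$ to another, or to itself. They receive no mass from the vevs, and only the explicit mass terms in \eqref{eq:W} act on them. This gives the first three rows of table \ref{tab:matter}.

\paragraph{Antifundamentals}
Fix $e\in\IC^{N_k}$ and consider the fluctuations that map it into the spaces $V_j$. Put $v=\delta\wt Q_k\,e\in U$. The equations for the $k$-th and $(k+1)$-th hypermultiplets give
\begin{equation}
\delta\Phi_k^+e=Xv,\qquad \delta\Phi_k^-e=Yv,\qquad \delta Q_{k+1}e=Bv ,
\end{equation}
together with one more equation that holds because $[X,Y]=0$. The left-hand sides lie in $V_k=AU$ and $V_{k+1}=BAU$. So the solutions are the vectors $v\in U$ with
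\begin{equation}
Xv,\ Yv\in AU,\qquad Bv\in BAU .
\end{equation}
Gauge transformations shift $v$ by $AU$. The last condition lets us choose $v\in\ker B$, uniquely up to $AU\cap\ker B$. The only remaining condition is $\bar Bv\in AU$. This gives the kernel of $\bar B$ on $G(A,B)$. The weight is that of $\delta\wt Q_k$, namely $t_{\s_k}^{1/2}z_k/(yg_{k-1})=z_k/(yg_k)$.

\paragraph{Fundamentals}
Fix a component in $\IC^{N_k}$, so that $f=\delta Q_k$ is a covector on $U$. The equations are
\begin{equation}
\delta\Phi_k^{\s_k}=f|_{AU},\qquad \delta\Phi_k^{-\s_k}\circ A=f\circ\bar A,\qquad \delta\wt Q_{k+1}\circ B=\delta\Phi_k^{\s_{k+1}},
\end{equation}
and again a fourth one follows from $[X,Y]=0$. The second equation can be solved precisely when $f$ vanishes on $\bar A(U\cap\ker A)$. The third can be solved precisely when $\delta\Phi_k^{\s_{k+1}}$ vanishes on $AU\cap\ker B$. For both $B=A$ and $B=\bar A$, this says that $f$ vanishes on $BU\cap\ker A$.

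Gauge transformations shift $f$ by the covectors that vanish on $U\cap\ker A$. The solutions are therefore dual to the cokernel of $\bar A$ on $G(B,A)$, with weight $t_{\s_k}^{1/2}yg_{k-1}/z_k=t_{\s_k}yg_k/z_k$. Both computations also apply at $k=\ell$, where $V_\ell=0$ and there is no further hypermultiplet.

\paragraph{Singlets}
It remains to treat the fluctuations among the spaces $V_k$. We regard a linearized solution as an exact solution over $\IC[\eta]/\eta^2$, with $\Phi_0^+=X+\eta\xi$. Since the adjoints commute, $\xi\in\fz(Y)$.

The maps $Q_k$ remain surjective and the maps $\wt Q_k$ remain injective. By \eqref{eq:long}, the image of $(X+\eta\xi)^{a_k}Y^{b_k}$ is then free of rank $\dim V_k$. This is the condition in \eqref{eq:S}. Moreover $\wt Q_1\cdots\wt Q_k$ identifies the $k$-th space with this image. Hence the solution is gauge equivalent to \eqref{eq:vac} for the pair $(X+\eta\xi,Y)$. Conversely, if the images are free, then \eqref{eq:vac} for this pair is a solution.

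Dropping the Goldstone multiplets leaves $S_\gamma$. This completes the derivation of table \ref{tab:matter}.

\section{$\CN=1$ dualities}\label{sec:duality}

Let $(\s_k,\s_{k+1})=(+,-)$ with $0<k<\ell$, and let $\gamma'$ be the path with these two steps exchanged. Primes refer to $\gamma'$. We show that $\CT_{\gamma'}$ is obtained from $\CT_\gamma$ by applying Seiberg's rules to $SU(N_k)$ and integrating out massive fields. The superpotentials agree up to a holomorphic change of variables. Any two paths with the same endpoint are connected by such moves.

Consider an $SU(n)$ node with $F$ flavors, whose superpotential $W(M,\varphi)$ depends on the quarks only through the meson $M$. Here $\varphi$ stands for all other fields. By its \emph{Seiberg transform} we mean the $SU(F-n)$ theory with $M$ elementary and superpotential $W(M,\varphi)+\Tr MM'$, where $M'$ is the meson of the dual quarks. Transforming twice returns the original theory, after a massive pair is integrated out and a sign is absorbed in the antiquarks.

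\subsection{Duality of the linear quiver}

We first recall the duality before Higgsing \cite{BB,ABMS}, in order to follow the vacuum through it. After $\Phi_k^\pm$ are integrated out, the quarks of node $k$ appear in \eqref{eq:W} as
\begin{equation}
\Tr\big(M_{12}M_{21}-\Phi^-_{k-1}M_{11}-\Phi^+_{k+1}M_{22}\big),\qquad
M=\begin{pmatrix}\wt Q_k\\ Q_{k+1}\end{pmatrix}\begin{pmatrix}Q_k&\wt Q_{k+1}\end{pmatrix}.
\end{equation}
We write the dual meson as
\begin{equation}
M'=\begin{pmatrix}\wt Q'_k\\ -Q'_{k+1}\end{pmatrix}\begin{pmatrix}Q'_k&-\wt Q'_{k+1}\end{pmatrix}.
\end{equation}
The fields $M_{12}$ and $M_{21}$ are massive and generate the quartic coupling of $\gamma'$. The field $M_{11}$ couples as $\Tr M_{11}(\wt Q_k'Q_k'-\Phi^-_{k-1})$. If $\s_{k-1}=+$, it is the new field $\Phi^+_{k-1}$. If $\s_{k-1}=-$, the multiplier $\Phi^-_{k-1}$ sets it equal to the existing field $\Phi^+_{k-1}$. In the same way $M_{22}$ becomes $\Phi^-_{k+1}$. The result is \eqref{eq:W} for $\gamma'$, with the same mass $Y$.

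The dual F-terms give $M_{12}=\wt Q_k'\wt Q'_{k+1}$ and $M_{21}=Q'_{k+1}Q'_k$. So in the vacuum \eqref{eq:vac} of either frame, $M_{11}=X$, $M_{22}=Y$, $M_{21}=XY$, and $M_{12}$ is the inclusion of $V_{k+1}$ in $V_{k-1}$. The two vacua therefore have the same values of $(M,\varphi)$. The ranks of $M$ and $M'$ are $r=\dim V_k$ and $r'=\dim V_k'$.

\subsection{Duality of the tails}

We now use the compatibility of the transform with Higgsing, in an exact form of the argument of \cite{Seiberg}. Suppose that $M$ has a vev of rank $r<n$. Choose bases in which
\begin{equation}
M=\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{pmatrix},
\end{equation}
with $\mathsf a$ an invertible $r\times r$ matrix, and put $M_1=\mathsf d-\mathsf{c\,a}^{-1}\mathsf b$.

On the electric side, a complexified gauge transformation brings the quarks to the form
\begin{equation}
\mathcal Q=\begin{pmatrix}\mathsf a&\mathsf b\\0&\mathcal Q_1\end{pmatrix},\qquad
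\wt{\mathcal Q}=\begin{pmatrix}1&0\\ \mathsf{c\,a}^{-1}&\wt{\mathcal Q}_1\end{pmatrix}.
\end{equation}
This is an $SU(n-r)$ theory with $F-r$ flavors, meson $M_1=\wt{\mathcal Q}_1\mathcal Q_1$ and additional fields $\mathsf a,\mathsf b,\mathsf c$.

On the magnetic side we use
\begin{equation}
M=\begin{pmatrix}1&0\\ \mathsf{c\,a}^{-1}&1\end{pmatrix}\begin{pmatrix}\mathsf a&0\\0&M_1\end{pmatrix}\begin{pmatrix}1&\mathsf a^{-1}\mathsf b\\0&1\end{pmatrix}
\end{equation}
and absorb the triangular factors in the dual quarks. Then $r$ flavors have the invertible mass $\mathsf a$ and drop out. The others couple to $M_1$. What remains is exactly the Seiberg transform of the Higgsed electric theory, for any function $W(M,\varphi)$.

We apply this statement to the linear quiver, with $n=N$ and $F=2N$. We then apply it a second time, with the two sides exchanged, to the remaining vev of $M'$, which has rank $r'$. The outcome is an $SU(N-r)$ theory and an $SU(N-r')$ theory that are transforms of each other. Both have $2N-r-r'=N_k+N_k'$ flavors, and these quarks have neither vevs nor masses.

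It remains to fix the broken gauge symmetry of the other nodes, remove the Goldstone multiplets and integrate out the other massive fields. The broken generators concerned act freely on $(M,\varphi)$ near the vacuum. All three operations can therefore be expressed in terms of $(M,\varphi)$, and they are the same on both sides. They produce $\CT_\gamma$ and $\CT_{\gamma'}$, which proves the claim.

In particular, the number of flavors $Z_k$ at a corner is
\begin{equation}\label{eq:f}
n_f=N_k+N_k'-N_{k-1}-N_{k+1},
\end{equation}
in agreement with the dimension of \eqref{eq:G}. The duality exchanges the roles of $G(X,Y)$ and $G(Y,X)$ in table \ref{tab:matter}.

\subsection{The singlets}\label{subsec:singlets}

The duality also computes $S_\gamma$. Let $\chi$ denote the sum of the fugacities of a graded space, and let $*$ invert all fugacities. Moving the path upward across the square $(a,b)$ adds the mesons $\wt Z_kZ_k$, with weights
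\begin{equation}
m_{a,b}=t_+\,\chi\big(G(Y,X)\big)\,\chi\big(G(X,Y)\big)^*,\qquad U=X^aY^bV .
\end{equation}
Some singlets may then become massive, in pairs of weights $w$ and $t_+t_-/w$. We write $\simeq$ for equality up to such pairs.

Lengthening $\gamma$ does not change \eqref{eq:S}, so we may take $p$ and $q$ as large as we like. For the path $\gamma_\uparrow$ that takes all its vertical steps first, the conditions in \eqref{eq:S} are empty and $S_{\gamma_\uparrow}=L$. Therefore
\begin{equation}\label{eq:net}
S_\gamma\simeq L-\sum_{(a,b)\ \text{above}\ \gamma}m_{a,b}.
\end{equation}
For $Y=0$, the Jordan decomposition gives $L=\sum_am_{a,0}$. All these weights contain a positive power of $t_+$, so no two can pair up. Since $S_\gamma\subset L$, equation \eqref{eq:net} is then an equality, as used in section \ref{subsec:ex}.

For a Young diagram we have $m_s=w_s$. The module $V$ is cyclic, so $\fz(X,Y)$ is spanned by the monomials $X^iY^j$ with $(i,j)\in\lambda$, and $\dim L=N$. Let $\gamma_\to$ be the path that takes all its horizontal steps first. Then $D=L-S_{\gamma_\to}$ is a sum of at most $N$ weights, and \eqref{eq:net} gives
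\begin{equation}
D-t_+t_-D^*=\sum_{s\in\lambda}\big(w_s-t_+t_-/w_s\big).
\end{equation}
Each $w_s$ contains a positive power of $t_+$, while $t_+t_-/w_s$ does not. So none of the $2N$ terms on the right cancel. This forces $S_{\gamma_\to}=0$ and $L=\sum_sw_s$. Again no two weights of $L$ can pair up, and \eqref{eq:net} becomes \eqref{eq:hook}.

The weights $w_s$ and $t_+t_-/w_s$ are the well-known tangent weights of the Hilbert scheme of points in $\IC^2$ at the fixed point $\lambda$ \cite{Nakajima}. The path decides which member of each pair appears as a meson at a corner, and which boxes supply a singlet.

\section{Anomalies and central charges}\label{sec:anomaly}

\subsection{Anomalies of the tail}

Write $t_\pm=e^{\e_\pm}$, $\bar\e=\frac12(\e_++\e_-)$ and $\delta=\frac12(\e_+-\e_-)$. Let $h$ be $\frac12(\e_+J_++\e_-J_-)$ plus the flavor generators of the puncture, weighted by $\log u_\alpha$. A gaugino has $h=\bar\e$, and the fermion in a chiral multiplet of weight $w$ has $h=\log w-\bar\e$. We turn off the chemical potentials of the other punctures. This means that the product of the fugacities on $E_k$ is the same for all $k$, and that the $z_{\ell,i}$ are equal.

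For a homogeneous $\xi\in\End V$ that maps fugacity $y$ to $y'$, put $d_\xi=\log(y'/y)$. For $n=1,3$ we find
\begin{equation}\label{eq:total}
\Tr h^n=\CB_n(p,q)+\CA_n(X,Y).
\end{equation}
The bulk term is
\begin{equation}
\CB_n=(N^2-1)(p+q-1)\bar\e^{\,n}-N^2(p-q-1)\delta^n-\frac{2N^2}{2^n}\big(p\,\e_-^n+q\,\e_+^n\big)-\frac{N^2}{2}\big(\delta^n-\bar\e^{\,n}\big),
\end{equation}
and the puncture contributes
\begin{equation}\label{eq:punct}
\CA_n(X,Y)=\frac12\sum_{\xi\in L}(\delta-d_\xi)^n-\frac12\sum_{\xi\in\fz(X,Y)}(\bar\e+d_\xi)^n .
\end{equation}
The sums run over homogeneous bases. The result depends on $\gamma$ only through $(p,q)$.

\paragraph{Derivation}
Massive fermions cancel in pairs. So the anomaly of the tail is that of the linear quiver minus that of the Goldstone multiplets.

In the linear quiver, the gauginos, adjoints and hypermultiplets give the first three terms of $\CB_n$. Let $m_i$ be the traceless part of the chemical potentials on $E_0$. For either value of $\s_1$, they add $-3N\e_-\sum_i m_i^2$ to $\Tr h^3$ and nothing to $\Tr h$. Since $\sum_{\End V}d_\xi^2=2N\sum_im_i^2$, the total is $\CB_n+\CA_n^{\max}$, where
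\begin{equation}
\CA_n^{\max}=\frac12\sum_{\xi\in\End V}P_n(d_\xi),\qquad P_n(d)=(\delta-d)^n-(\bar\e+d)^n .
\end{equation}

The Goldstone multiplets can be listed in two ways. As the subspace $[\fz(Y),X]$ of $\fz(Y)$, they have fermions with $h=\delta-d_\xi$. As the quotient $\fz(Y)/\fz(X,Y)$, they have $h=-\bar\e-d_\xi$. Averaging the two lists, their anomaly is
\begin{equation}\label{eq:gold}
\frac12\sum_{\xi\in\fz(Y)}P_n(d_\xi)-\CA_n(X,Y).
\end{equation}
The form $\Tr Y[\xi,\xi']$ is nondegenerate on $\End V/\fz(Y)$, and it pairs degree $d$ with degree $-d-\e_-$. The function $P_n$ is odd under this reflection. Hence the sum in \eqref{eq:gold} may be extended to all of $\End V$, and the Goldstone anomaly is $\CA_n^{\max}-\CA_n(X,Y)$. This proves \eqref{eq:total}.

\subsection{Young diagrams}

Using $L=\sum_sw_s$ and the monomial basis of $\fz(X,Y)$, we obtain
\begin{equation}\label{eq:anomY}
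\CA_n(\lambda)=\frac12\sum_{s=(i,j)\in\lambda}\Big\{\big[(\arm s+\tfrac12)\e_+-(\leg s+\tfrac12)\e_-\big]^n-\big[(i+\tfrac12)\e_++(j+\tfrac12)\e_-\big]^n\Big\}.
\end{equation}
Setting $\e_\pm=1\pm\e$ turns $h$ into a trial $R$-symmetry. The trial central charges are then $a=\frac3{32}(3\Tr h^3-\Tr h)$ and $c=\frac1{32}(9\Tr h^3-5\Tr h)$, and $\e$ is fixed by $a$-maximization \cite{IW}. An operator of weight $w_s$ may violate the unitarity bound. It can be removed by coupling it to a new singlet, which reverses the sign of the first term for that box in \eqref{eq:anomY}. Let $F\subset\lambda$ be any set of boxes flipped in this way.

\paragraph{Comparison with $\CN=2$ punctures}
The anomaly formulas of \cite{ABMS} for curves with colored $\CN=2$ punctures all satisfy
\begin{equation}\label{eq:rel}
\Tr J_+^3=\Tr J_+,\qquad \Tr J_-^3=\Tr J_- .
\end{equation}
The term $\CB_n$ also satisfies these relations, as one sees by setting $(\e_+,\e_-)=(2,0)$ or $(0,2)$.

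Put $\psi(m)=(2m+1)^3-(2m+1)$. Within a row of $\lambda$, the arm lengths and the coordinates $i$ run over the same values. The same holds for leg lengths and the coordinates $j$ within a column. So \eqref{eq:anomY} gives
\begin{equation}\label{eq:viol}
\Tr(J_+^3-J_+)=-\sum_{s\in F}\psi(\arm s),\qquad \Tr(J_-^3-J_-)=-\sum_{s\notin F}\psi(\leg s).
\end{equation}
If $\lambda$ has more than one row and column, the box $(0,0)$ has positive arm and leg. At least one of the relations \eqref{eq:rel} then fails, whatever $F$ is. The anomalies of the geometric symmetries $J_\pm$ thus distinguish these tails from all theories built from $\CN=2$ punctures. Appendix \ref{app:W} checks \eqref{eq:viol} by a direct count in an example.

\section{Superconformal index}\label{sec:index}

\subsection{Review}

Let $|\fp|,|\fq|<1$ and $t_+t_-=\fp\fq$. A chiral multiplet of weight $w$ contributes
\begin{equation}
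\Gamma(w)=\frac{(\fp\fq/w)_\infty}{(w)_\infty},\qquad (w)_\infty=\prod_{m,n\ge0}(1-w\fp^m\fq^n),
\end{equation}
so a massive pair contributes $\Gamma(w)\Gamma(\fp\fq/w)=1$. An $SU(n)$ node contributes an integral over $\prod_iz_i=\beta$ with measure
\begin{equation}
d\mu_n=\frac{\big((\fp;\fp)(\fq;\fq)\big)^{n-1}}{n!\,\prod_{i\ne j}\Gamma(z_i/z_j)}\prod_{i=1}^{n-1}\frac{dz_i}{2\pi\mathrm i\,z_i}.
\end{equation}

We will use Rains' transformation \cite[Theorem 4.1]{Rains}, whose relation to Seiberg duality was pointed out in \cite{DO}. Let $I,J=1,\dots,n+n'$, and suppose that
\begin{equation}\label{eq:bal}
\prod_Ix_I\wt x_I=(\fp\fq)^{n'},\qquad \beta\beta'\prod_Ix_I=(\fp\fq)^{n'/2}.
\end{equation}
After a rescaling of the integration variables, the theorem reads
\begin{equation}\label{eq:rains}
\oint_{\beta}d\mu_n\prod_{I,i}\Gamma(x_Iz_i)\Gamma\Big(\frac{\wt x_I}{z_i}\Big)
=\prod_{I,J}\Gamma(x_I\wt x_J)\oint_{\beta'}d\mu_{n'}\prod_{I,i}\Gamma\Big(\frac{\sqrt{\fp\fq}}{x_Iz'_i}\Big)\Gamma\Big(\frac{\sqrt{\fp\fq}\,z_i'}{\wt x_I}\Big).
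\end{equation}
We need it only for $|\beta|=|\beta'|=1$, with unit tori as contours and all quark weights of modulus less than one.

\paragraph{Definition of the integral}
The weights in table \ref{tab:matter} contain negative powers of $t_\pm$, so unit tori are not always valid contours. This already happens for the Fan \cite{ABMS}. We give the chiral multiplets independent weights of modulus less than one, integrate over unit tori, and continue analytically to the actual weights.

By appendix \ref{app:cont}, the continuation is single-valued and holomorphic away from the following locus. A \emph{circuit} is an extremal monomial in the fields that is invariant under the maximal torus of the gauge group. A singularity can occur only when a circuit has weight $\fp^{-m}\fq^{-n}$ with $m,n\ge0$.

\subsection{Index of the tails}

Let $V$ be a direct sum of Young diagrams $\lambda_\alpha$. This includes all $\CN=2$ punctures, which are sums of rows, and all pairs of commuting $SU(2)$ embeddings, which are sums of rectangles. We show that for generic fugacities the index $I_\gamma$ of $\CT_\gamma$ is finite, and that
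\begin{equation}\label{eq:index}
I_\gamma=I_{\gamma'}
\end{equation}
for the paths of section \ref{sec:duality}. The baryonic fugacities of the two exchanged minimal punctures are exchanged with them.

\paragraph{Finiteness}
It suffices to show that no circuit has weight $\fp^{-m}\fq^{-n}$ identically in the fugacities. A singlet between two different summands depends on $u_\alpha/u_{\alpha'}$. A singlet within one summand has weight $w_s$, which contains a positive power of $t_+$. Neither is singular.

A circuit with nonzero baryon number depends on some $\beta_j$. Any other circuit is a closed path in the quiver, or a single path between two flavors. Those made only of bifundamentals and adjoints have positive powers of $t_\pm$, possibly multiplied by $z_{\ell,i}/z_{\ell,j}$. Those joining a $Z$ or $\wt Z$ to the last node depend on $z_\ell$. So only the paths from a $Z_j$ to a $\wt Z_{j'}$ need attention.

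Write their weights as $c\,g_j/z_j$ and $z_{j'}/(\wt c\,g_{j'})$. We may assume that they belong to the same summand $\lambda_\alpha$, and we identify $c$ and $\wt c$ with their exponents of $(t_+,t_-)$. By table \ref{tab:matter}, $\wt c$ is a box of $\lambda_\alpha$. The point $c$ is one step beyond the end of a row or column, so it lies outside $\lambda_\alpha$.

Once the factors $g_j$ are included, each step of the connecting path contributes $1$, $t_+$ or $t_-$. The circuit thus has weight $(c/\wt c)\,t_+^it_-^{i'}$ with $i,i'\ge0$. A singularity would require $c\le\wt c$ in both coordinates. This is impossible, because a Young diagram is closed under decreasing either coordinate.

\paragraph{Invariance}
At node $k$ the first condition in \eqref{eq:bal} is the vanishing of the gauge anomalies of $U(1)_\pm$. The second is the matching of baryons. It is inherited from the linear quiver, where it exchanges the two baryonic fugacities.

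Let $\CI$ be the integral for $\CT_\gamma$ without the singlets $S_\gamma$. Let $\CI'$ be the integral obtained by applying \eqref{eq:rains} formally at node $k$, leaving out the factor from the mesons $\wt Z_kZ_k$. In $\CI'$ we keep every meson made of a bifundamental and a $Z_k$ or $\wt Z_k$ as an extra flavor of node $k\pm1$. The mesons made of two bifundamentals cancel or supply adjoints, as they do in the linear quiver.

Now let the weights of all $Z_j$ and $\wt Z_j$ vary independently, subject only to \eqref{eq:bal}. This is a connected family. We claim that it contains an open set on which unit tori are valid contours for both integrals. Take all gauge and $SU(N)_\ell$ fugacities of modulus one, all $Z_j,\wt Z_j$ of modulus $|\fp\fq|^{1/4}$, and
\begin{equation}
|t_\pm|=|\fp\fq|^{(1\mp\kappa)/2},\qquad \kappa=\frac{N_k'-N_k}{N_{k+1}-N_{k-1}} .
\end{equation}
By \eqref{eq:f}, this choice is compatible with \eqref{eq:bal}.

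If $V_{k-1}\neq0$, then $n_f\ge1$, since each diagram containing the box $(a_{k-1},b_{k-1})$ supplies a flavor. From $N_k,N_k'\le N_{k+1}$ and \eqref{eq:f} we get
\begin{equation}
|N_k'-N_k|\le N_{k+1}-N_{k-1}-n_f ,
\end{equation}
so $|\kappa|<1$. If $V_{k-1}=0$, the four ranks are equal and we take $\kappa=0$. In both cases all quarks, dual quarks, adjoints and mesons have weights of modulus less than one.

On this open set \eqref{eq:rains} applies under the other integrals, and gives
\begin{equation}\label{eq:step}
\CI=\prod_{\wt Z_kZ_k}\Gamma(w)\ \CI' ,
\end{equation}
where $w$ runs over the weights of the indicated mesons. By continuation, \eqref{eq:step} holds wherever no circuit of either side is singular.

At the physical weights this has been checked for $\CI$. The extra flavors in $\CI'$ are obtained by multiplying a $Z_k$ or $\wt Z_k$ by a bifundamental. This can only increase $c$ or decrease $\wt c$, so the finiteness argument covers $\CI'$ as well. Thus \eqref{eq:step} holds at the physical weights.

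Finally, multiply \eqref{eq:step} by the contribution of $S_\gamma$. By section \ref{sec:duality}, the fields on the right are those of $\CT_{\gamma'}$ together with massive pairs. These pairs cancel, also after continuation, as explained in appendix \ref{app:cont}. This proves \eqref{eq:index}.

\section{Conclusion}

We have extended the $\CN=1$ quiver tails of \cite{ABMS} from a single nilpotent matrix to bigraded commuting pairs. The ranks, flavors and singlets are read off from the pair along a lattice path, and Seiberg duality moves the path. For a Young diagram, both the spectrum and the anomalies reduce to arm and leg lengths.

Several questions remain. We have not determined the full set of operators that decouple in the infrared, and the trial central charges must be corrected for them case by case. Our finiteness proof for the index covers sums of Young diagrams, while the results of sections \ref{sec:tail}--\ref{sec:anomaly} apply to general pairs. It would be useful to find the singularities of the two Hitchin fields of \cite{Xie} that correspond to a given pair, and to compare \eqref{eq:punct} with the holographic results of \cite{CLS}. It is also natural to look for an orthosymplectic version of the construction.

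\appendix

\section{A superpotential}\label{app:W}

Take $N=3$, $\lambda=(2,1)$ and $\gamma=(+,-)$. Use the basis $e_0$, $e_1=Xe_0$, $e_2=Ye_0$ of $V$. Let $v_i$ be the columns of $Q_1$, let $\wt v_i$ be the rows of $\wt Q_1$, and put $\mu=\wt Q_2Q_2$. After $\Phi_1^\pm$ are integrated out,
\begin{equation}
W=\sum_{i=0}^2\wt v_i\mu v_i-\wt v_0v_2-\Tr\Phi_2^+Q_2\wt Q_2 .
\end{equation}
The F-term of $\wt v_0$ sets $v_2=\mu v_0$. The first two terms then become $\wt v_1\mu v_1+\wt v_2\mu^2v_0$.

The vev is $\wt v_1v_0=1$, and it breaks $SU(3)$ to $SU(2)$. The two Goldstone multiplets are the fluctuations of $\wt v_1v_0$ and $\wt v_2v_0$. Removing them and fixing the gauge, we write in $1+2$ blocks
\begin{equation}
v_0=\binom10,\quad \wt v_1=(1,0),\quad v_1=\binom{S}{Z_1},\quad \wt v_2=(0,\wt Z_1),\quad Q_2=(Z_2,q_2),\quad \wt Q_2=\binom{\wt Z_2}{\wt q_2}.
\end{equation}
The exact superpotential of the tail is
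\begin{equation}
W=S\,\wt Z_2Z_2+\wt Z_2q_2Z_1+\wt Z_1\wt q_2\big(Z_2\wt Z_2+q_2\wt q_2\big)Z_2-\Tr\Phi_2^+\big(Z_2\wt Z_2+q_2\wt q_2\big).
\end{equation}
The fields agree with section \ref{subsec:ex}. The meson $\wt Z_1Z_1$ has weight $t_+^2/t_-$, the meson $\wt Z_2Z_2$ has weight $t_-$, and $S$ has weight $t_+$.

With the conventions of section \ref{sec:anomaly}, the four fermions in $Z_1,\wt Z_1$ have $J_-=-2$. The ten fermions in $S$ and $\Phi_2^+$ have $J_-=-1$, and the three gauginos have $J_-=1$. The other fermions cancel in pairs. Hence $\Tr J_-=-15$ and $\Tr J_-^3=-39$. These values agree with \eqref{eq:total}, and their difference is $-\psi(1)=-24$, as \eqref{eq:viol} requires.

\section{Continuation of index integrals}\label{app:cont}

Statements of the following kind are familiar for elliptic hypergeometric integrals; see the appendix of \cite{Rains}. We give a short proof in the form that we need.

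Let $T$ be a compact torus, and let $\rho$ run over a finite list of its weights. Every index integral above has the form
\begin{equation}
I(x)=\oint_T\frac{H(z,x)}{\prod_\rho f_\rho},\qquad f_\rho=(x_\rho z^\rho)_\infty ,
\end{equation}
where $H$ is holomorphic for $z\in T_\IC$ and $x_\rho\neq0$. The integral is holomorphic for $0<|x_\rho|<1$. A circuit is a primitive integer generator $\nu$ of an extremal ray of the cone $\{\nu\ge0:\sum_\rho\nu_\rho\rho=0\}$. There are finitely many circuits. Let $\Omega$ be the set of $x$ with nonzero entries such that $(x^\nu)_\infty\ne0$ for every circuit. It is a connected Stein manifold. We claim that $I$ extends holomorphically to $\Omega$.

We use induction on the number of factors in the denominator, allowing any $H$ that is holomorphic on $T_\IC\times\Omega$.

Suppose first that the remaining weights support no circuit. By Gordan's theorem there is a real direction on which all of them are negative. Shifting the contour in this direction decreases every $|x_\rho z^\rho|$, so it crosses no pole when $|x_\rho|<1$. For $x$ in any bounded set, a large shift makes all $|x_\rho z^\rho|<1$. This gives the extension.

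Suppose next that they support a circuit $\nu$. A common zero of the $f_\rho$ with $\nu_\rho>0$ would give $x^\nu=\fp^{-m}\fq^{-n}$, which does not happen on $\Omega$. Holomorphic functions without common zeros on a Stein manifold generate the unit ideal. So $1=\sum_{\nu_\rho>0}h_\rho f_\rho$, with $h_\rho$ holomorphic on $T_\IC\times\Omega$. Inserting this identity in the integrand writes $I$ as a sum of integrals with fewer denominators, which completes the induction.

Finally, suppose that two fields have opposite gauge weights, and restrict to the locus $x_\rho x_{\rho'}=\fp\fq$. This locus meets the region where all $|x_\rho|<1$, and there the two $\Gamma$ functions cancel in the integrand. Its intersection with $\Omega$ is connected. Hence the continued integral equals the continued integral with the pair omitted.

\end{document}
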